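# A short proof of the Chen–Cheng theorem on minimum aberration designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Cheng proved that every minimum aberration two-level design with $N$ runs and $9N/32\le n\le 5N/16$ factors is a projection of the repeatedly doubled $2^{5-1}$ design. The existing proofs rest on the Davydov–Tombak theorem on large binary caps and on enumerations of small designs. We give a short proof from first principles, using only averaging and the Cauchy–Schwarz inequality.

## 1. Introduction

For a regular two-level design, let $B_j$ be the number of defining words of length $j$. A design has *minimum aberration* if it lexicographically minimizes $(B_1,B_2,\dots)$ among regular designs with the same numbers of runs and factors. Let $D_N$ be the design with $N$ runs and $5N/16$ factors obtained by repeatedly doubling the $2^{5-1}$ design $I=ABCDE$.

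**Theorem** (Chen and Cheng [3, Theorem 4.1]). *Let $N=2^k$ with $k\ge5$, and let $9N/32\le n\le 5N/16$. Every minimum aberration design with $N$ runs and $n$ factors is a projection of $D_N$.*

### Previous proofs

The proof in [3] has three main ingredients.

1. The theorem of Davydov and Tombak [4] (see also [1]) that every maximal resolution IV design with at least $N/4+2$ factors is a double. This is the deep step.
2. The lists of maximal designs with 16 and 32 runs, and the known minimum aberration $2^{9-4}$ design.
3. An analysis of alias patterns under doubling. It ends in an inequality whose verification is omitted as tedious.

The simplest earlier proof I know is that of Xu and Cheng [6], who also extended the range to $17N/64\le n\le5N/16$. They shorten the third ingredient by an averaging argument, which leaves a polynomial inequality in $n$ and $N$ to be checked. They still need the Davydov–Tombak theorem and enumerations of small designs.

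On the geometric side, Geelen [5] gives a short proof of the structure theorem for $n>5N/16$, which does not reach the present range. Campbell, Geelen and Nelson [2] treat lower densities through a sequence of forced submatroids, starting from a five-element circuit.

### What is new

The contribution is a proof of the full theorem that uses none of the three ingredients and quotes no result from the literature.

- The Davydov–Tombak theorem is replaced by one averaging argument over the cosets of a 16-element subspace (Lemma 4).
- The lists of small designs are replaced by the fact that pairwise intersecting edges of a graph form a star or a triangle (Lemma 3).
- The comparison of designs reduces to a one-line inequality (Lemma 1) and a count of seven words.

The proof occupies Sections 2–5. Section 6 is not needed for the theorem. It shows that a few more lines give all of Xu and Cheng's range except the endpoint $n=17N/64$.

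Several ideas have precedents. The Cauchy–Schwarz step in Lemma 2 adapts inequality (4.3) of [3]. Building on a five-element circuit and its double is also the approach of [2]: our Lemma 3(a) is essentially their Lemma 3.3, and the configuration excluded in our Lemma 4 should be compared with their Lemma 3.5. The statement of Proposition 5 follows from [4], so only its proof is offered as new.

## 2. Designs as sum-free sets

Put $G=\mathbb F_2^k$ and $m=N/16$. Up to relabelling runs and levels, a regular design is given by $n$ vectors spanning $G$. The factor $s$ has level $(-1)^{x\cdot s}$ in the run $x\in G$, and the defining words are the nonempty sets of factors with sum zero. Thus $B_1=B_2=B_3=0$ exactly when the vectors are distinct and form a *sum-free* set $S$, meaning that $0\notin S+S+S$. A sum-free set fills at most half of its span. So every sum-free set with more than $N/4$ elements spans $G$ and is a design.

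A *pentagon* is a set $C=\{c_1,\dots,c_5\}$ of five vectors with sum zero, any four of which are linearly independent. This is the design $I=ABCDE$. Doubling replaces $S$ by $S\times\mathbb F_2$. Hence, up to a change of basis, $D_N$ is any set of the form
$$C+W,\qquad C\text{ a pentagon},\quad G=\langle C\rangle\oplus W. \tag{1}$$
Such a set is sum-free, and its projections are its subsets.

Let $E(S)$ be the number of ordered quadruples of elements of $S$ with sum zero. The entries of such a quadruple are either distinct or equal in pairs, so
$$E(S)=24B_4+3|S|^2-2|S|. \tag{2}$$
For $N/4<n\le 5N/16$, a minimum aberration design is therefore a sum-free $n$-set that minimizes $E$. We must show that, in the range of the theorem, every such minimizer lies in a set of the form (1).

## 3. A minimizer contains a pentagon

In the range of the theorem we can write $n=(4+y)m$ with $\tfrac12\le y\le1$.

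**Lemma 1.** *There is a sum-free $n$-set $X$ with*
$$E(X)\le(40+24y^2+y^3)\,m^3<2n^4/N .$$

*Proof.* Take $C$ and $W$ as in (1), so that $|W|=m$. Choose $Y\subseteq W$ with $|Y|=ym$, and put
$$X=(\{c_1,c_2,c_3,c_4\}+W)\cup(c_5+Y).$$
A zero-sum quadruple in $X$ projects to a zero-sum quadruple in $C$, whose entries must be equal in pairs. Of these quadruples in $C$:

- 40 avoid $c_5$, and each has $m^3$ lifts;
- 24 use $c_5$ twice, and each has $|Y|^2m$ lifts;
- one uses $c_5$ four times, and it has at most $|Y|^3$ lifts.

This gives the first inequality. For the second, note that $2n^4/N=\tfrac18(4+y)^4m^3$ and
$$\tfrac18(4+y)^4-(40+24y^2+y^3)=8(2y-1)+12y(1-y)+4y+y^3+\tfrac18y^4>0.\qquad\square$$

**Lemma 2.** *A sum-free $n$-set $S$ with $E(S)<2n^4/N$ contains a pentagon.*

*Proof.* Let $r(x)$ count the pairs $(a,b)\in S^2$ with $a+b=x$. By Cauchy–Schwarz,
$$E(S)=\sum_x r(x)^2\ge \frac{n^4}{|S+S|},$$
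so $|S+S|>N/2$. For any $s\in S$, the sets $S+S$ and $s+S+S$ therefore meet. This gives five elements of $S$ with sum zero. No nonempty proper subfamily has sum zero, since then it or its complement would be a zero sum of one or three elements of $S$. So the five elements form a pentagon. $\square$

## 4. Large sum-free sets containing a pentagon

Fix a pentagon $C$ and put $V=\langle C\rangle$. This subspace has $m$ cosets. Its 16 elements are $0$, the five $c_i$, and the ten sums $c_i+c_j$ with $i<j$.

Call a set *$C$-free* if no two of its elements have their sum in $C$. A *star* is a translate $z+C$; it has five points. A *plane* is a translate of $\{0,\ c_i+c_j,\ c_i+c_l,\ c_j+c_l\}$ with $i,j,l$ distinct; it has four points.

**Lemma 3.** *Let $M$ be a maximal $C$-free subset of a coset $Q$ of $V$.*

*(a) $M$ is a star or a plane.*

*(b) If $z\in Q$ and at least four points of $M$ lie outside $z+C$, then $z\in M$. Consequently $M$ is disjoint from $z+C$.*

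*Proof.* View the ten sums $c_i+c_j$ as the edges of the complete graph $K_5$. Two distinct edges have their sum in $C$ exactly when they are disjoint. So the $C$-free subsets of $V$ containing $0$ correspond to the families of pairwise intersecting edges. A maximal such family is either the four edges at a vertex $i$, giving the star $c_i+C$, or a triangle, giving a plane. Translation yields (a).

Three pairwise intersecting edges lie in only one maximal family. By translation, any four points of $M$ lie in no other maximal $C$-free subset of $Q$. If these four points avoid $z+C$, then together with $z$ they form a $C$-free set. Its maximal extension must be $M$, which proves (b). $\square$

The next lemma is the key step.

**Lemma 4.** *Let $S$ be sum-free with $|S|>17N/64$. If $S$ contains both $C$ and $t+C$, then $t\notin S+S+S$.*

*Proof.* Suppose that $t=s_1+s_2+s_3$ with $s_1,s_2,s_3\in S$, and put $s_4=t$. Then $s_i+s_j+t\in S$ whenever $i\ne j$. For a coset $Q$ of $V$ and $1\le i\le4$, define
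$$A_i=(S+s_i)\cap Q,\qquad A_i'=(S+s_i+t)\cap Q,\qquad w_i=|A_i|+|A_i'|.$$
These sets have two properties.

- For $i\ne j$, the sets $A_i$ and $A_j'$ are disjoint, because $s_i+s_j+t\notin S+S$.
- Each $A_i\cup A_i'$ is $C$-free, because $S+S$ misses both $C$ and $t+C$.

Extend $A_i\cup A_i'$ to a maximal $C$-free subset $M_i$ of $Q$. By Lemma 3(a), $|M_i|\le5$, so $w_i\le10$.

The average of $w_1+w_2+w_3+w_4$ over all cosets is $8|S|/m>34$. Fix $Q$ for which this sum is at least 35. The three largest $w_i$ then have sum at least 27. Let $I$ be the set of their indices.

We claim that the three sets $M_i$ with $i\in I$ are pairwise disjoint. For distinct $i,j\in I$ we have $w_i+w_j\ge17$. So one of the disjoint pairs $(A_i,A_j')$ and $(A_i',A_j)$ has at least nine points in total. One member of that pair, say the one with index $i$, has five points. It therefore equals $M_i$ and is a star. The other member consists of at least four points of $M_j$ outside this star. By Lemma 3(b), $M_i\cap M_j=\varnothing$, as claimed.

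We have also seen that one of the three sets is a star $z+C$. The other two are disjoint from it, so both contain $z$ by Lemma 3(b). This contradicts the claim. $\square$

**Proposition 5.** *Let $S\supseteq C$ be sum-free with $|S|>17N/64$. Then $S$ is contained either in a set of the form (1), or in a set*
$$(C\cup P)+T, \tag{3}$$
*where $T$ is a subspace of size $m/2$ with $T\cap V=\{0\}$, and $P$ is a plane outside $V+T$.*

*Proof.* Enlarging $S$, we may assume that it is a maximal sum-free set. Put
$$T=\{t\in G: t+C\subseteq S\}.$$
If $t\in T$, then by Lemma 4 the set $S+S+S$ contains neither $0$ nor $t$. So $S\cup(S+t)$ is sum-free, and $S+t=S$ by maximality. Conversely, $S+t=S$ implies $t\in T$. Hence $T=\{t:S+t=S\}$, which is a subspace.

The set $S$ is $C$-free. By Lemma 3(a), each coset of $V$ contains at most five points of $S$, and at most four unless it meets $T$. Therefore $|S|\le4m+|T|$, which gives $|T|>m/4$.

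The same bound shows that $S\cap V=C$. So any $t\in T\cap V$ satisfies $t+C=C$, and summing the five elements on each side gives $t=0$. Thus $T\cap V=\{0\}$, and $|T|$ is $m$ or $m/2$.

If $|T|=m$, then $G=V\oplus T$ and $S=C+T$, which has the form (1).

If $|T|=m/2$, take a coset $Q$ of $V$ outside the hyperplane $V+T$. Extend $S\cap Q$ to a maximal $C$-free subset $M$ of $Q$. Since $G=(V\cup Q)+T$ and $S+T=S$, we have $S\subseteq(C\cup M)+T$. If $M$ is a plane, this set has the form (3). If $M$ is a star $z+C$, it has the form (1) with $W=T+\langle z\rangle$. $\square$

## 5. Proof of the theorem

Let $S$ minimize $E$ among sum-free $n$-sets. By Lemmas 1 and 2, it contains a pentagon $C$. By Proposition 5, it suffices to show that $S$ does not lie in a set of the form (3).

Suppose that it does. That set has $9m/2\le n$ elements, so $S$ equals it and $y=\tfrac12$. The nine-point set $C\cup P$ has at least seven words of length four. One is $P$ itself. The other six consist of a pair from $P$ together with the pair from $C$ that has the same sum. By (2),
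$$E(C\cup P)\ge24\cdot7+3\cdot81-18=393.$$
Each zero-sum quadruple in $C\cup P$ has $|T|^3$ lifts to $S$, so $E(S)\ge393\,m^3/8$. But Lemma 1 with $y=\tfrac12$ gives a sum-free $n$-set $X$ with $E(X)\le369\,m^3/8$. This contradicts minimality.

Hence $S$ lies in a set of the form (1), that is, it is a projection of $D_N$. $\blacksquare$

## 6. Supplement: the range $17N/64<n<9N/32$

The conclusion also holds in this range, as Xu and Cheng [6] first proved. The range contains an integer only if $m\ge8$. Let $S$ again be a minimizer.

As in [6, Lemma 5], compare $S$ with an average $n$-subset of $C+W$. We have $E(C+W)=65m^3$, so by (2) this set has $24B_4=65m^3-75m^2+10m$. Each word of length four lies in a uniformly random $n$-subset with probability at most $\rho^4$, where $\rho=n/(5m)$. Hence
$$E(S)\le\rho^4(65m^3-75m^2+10m)+3n^2-2n\le65m^3\rho^4+3n^2(1-\rho^2).$$
Since $m\ge 8$ and $m/n<4/17$, this gives
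$$\frac{N\,E(S)}{n^4}\le\frac{208}{125}+\frac{48}{m}\Big(\frac{m^2}{n^2}-\frac1{25}\Big)\le\frac{208}{125}+6\Big(\frac{16}{289}-\frac1{25}\Big)<1.76. \tag{4}$$

By Lemma 2 and Proposition 5, it remains to exclude $S\subseteq(C\cup P)+T$. We may label $C$ so that $P=p+\langle c_1+c_2,\ c_1+c_3\rangle$. Then $G=V\oplus T\oplus\langle p\rangle$. For $i=4,5$, let $\chi_i$ be the character of $G$ that equals $1$ on $T$ and equals $-1$ at $p$ and on $C\setminus\{c_i\}$. On the set (3), $\chi_i$ equals $1$ only at the $m/2$ points of $c_i+T$.

Write $\widehat S(\chi)=\sum_{s\in S}\chi(s)$. Then $|\widehat S(\chi_i)|\ge n-m$ for $i=4,5$, and $\widehat S(\chi_4\chi_5)\ge n-2m$. Orthogonality of characters gives $N\,E(S)=\sum_\chi\widehat S(\chi)^4$. Keeping these three characters and the trivial one, we get
$$\frac{N\,E(S)}{n^4}\ge1+2\Big(\frac{13}{17}\Big)^4+\Big(\frac9{17}\Big)^4>1.76,$$
which contradicts (4). $\square$
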